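\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Tk}{T_\kappa}
\newcommand{\TM}{T_\kappa^{\#}}
\newcommand{\tm}{\preccurlyeq}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{{\restriction}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Unavoidable subdivisions in graphs of uncountable edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pitz, Real and Schaut proved that, for uncountable $\kappa$, every $\kappa$--edge-connected graph has the $\kappa$--regular tree with an apex vertex as a minor. We show that only the apex ever needs to be contracted: the tree can be found as a subdivision. We then turn to topological minors. Three explicit graphs form a complete list of unavoidable subdivisions if and only if $\kappa$ is regular and $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. No countable list exists if $\kappa$ is singular, is the successor of a cardinal of countable cofinality, or equals $2^{\aleph_0}$. Under GCH these alternatives cover all uncountable cardinals.
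\end{abstract}

\maketitle

\section{Introduction}

How much of a highly connected graph has to be contracted before its unavoidable structure becomes visible? For infinite vertex-connectivity the answer is `nothing', since every $\kappa$--connected graph contains a subdivision of $K_\kappa$, by a theorem of Halin~\cite{Halin67}. For edge-connectivity, on the other hand, the known results are about minors and immersions. Kurkofka~\cite{Kurkofka} proved that two graphs, the Farey graph and the $\aleph_0$--regular tree with an apex vertex, form a complete list of unavoidable minors for the $\aleph_0$--edge-connected graphs. Knappe and Kurkofka~\cite{KK} solved the corresponding problem for strong immersions, and showed that for subdivisions no countable list is complete.

Our graphs are simple, and undefined terms are those of~\cite{Diestel}. A graph with at least two vertices is \emph{$\kappa$--edge-connected} if it cannot be disconnected by deleting fewer than $\kappa$ edges. Let $\Tk$ be the rooted tree in which every node has $\kappa$ successors, and let $\Tk\star1$ arise from $\Tk$ by joining one new vertex to all its nodes. Answering a question from~\cite{Kurkofka}, Pitz, Real and Schaut~\cite[Theorem~1.1]{PRS} recently proved that, for uncountable $\kappa$, every $\kappa$--edge-connected graph has a $\Tk\star1$ minor. In their models the nodes of the tree may receive infinite branch sets. Our first result shows that a single contraction is always enough.

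\begin{theorem}\label{thm:one}
Let $\kappa$ be an uncountable cardinal. Every $\kappa$--edge-connected graph $G$ contains a subdivision $T$ of $\Tk$ and a connected set $A\subseteq V(G)\smallsetminus V(T)$ in which every branch vertex of $T$ has a neighbor. In particular, $G/A$ contains a subdivision of $\Tk\star1$.
\end{theorem}

This implies the theorem of~\cite{PRS}, which our proof does not use. The one remaining contraction cannot be avoided. Indeed, let $\TM$ arise from $\Tk$ by joining all comparable nodes at distance two. This graph was introduced in~\cite{PRS}, where it is shown to be $\kappa$--edge-connected and to have no $\Tk\star1$ minor whose branch sets are all smaller than $\kappa$.

So which graphs are unavoidable if we contract nothing at all? A \emph{coloring} of $\Tk$ is a map $c$ that assigns a color to every node other than the root and uses fewer than $\kappa$ colors. The graph $\Tk\star c$ arises from $\Tk$ by adding each color used as a new \emph{apex} vertex and joining every node $t$ other than the root to $c(t)$.

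\begin{theorem}\label{thm:regular}
Let $\kappa$ be regular and uncountable. Every $\kappa$--edge-connected graph contains a subdivision of $\TM$, or of $\Tk\star c$ for some coloring $c$.
\end{theorem}

The analogous dichotomy for minors underlies the regular case in~\cite{PRS}. To ask whether the colorings can be reduced to a short list, call a set $\mathcal B$ of $\kappa$--edge-connected graphs a \emph{basis} for $\kappa$ if every $\kappa$--edge-connected graph contains a subdivision of a member of $\mathcal B$. Write $\Tk\star\omega$ for the graph obtained by coloring each node with its height, so that every level has its own apex.

\begin{theorem}\label{thm:three}
For an uncountable cardinal $\kappa$, the graphs $\Tk\star1$, $\Tk\star\omega$ and $\TM$ form a basis if and only if $\kappa$ is regular and $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. In this case no basis has fewer than three elements.
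\end{theorem}

For example, the three graphs form a basis for $(2^{\aleph_0})^+$, and for every cardinal of the form $(\lambda^{\aleph_0})^+$ with $\lambda\geq2$. At other cardinals the theorem of Knappe and Kurkofka reappears.

\begin{theorem}\label{thm:none}
Suppose that $\kappa$ is singular, or is the successor of a cardinal of countable cofinality, or equals $2^{\aleph_0}$. Then there is no countable basis for $\kappa$.
\end{theorem}

This includes $\kappa=\aleph_1$. All four theorems are proved in ZFC. Together they settle the basis problem under GCH and, more generally, whenever $2^{\aleph_0}\leq\aleph_2$ and the singular cardinal hypothesis holds:

\begin{corollary}\label{cor:gch}
Assume that $\lambda^{\aleph_0}\leq\max\{\lambda^+,\aleph_2\}$ for all infinite $\lambda$. Then, for every uncountable $\kappa$, either $\Tk\star1$, $\Tk\star\omega$ and $\TM$ form a basis, or there is no countable basis.
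\end{corollary}

Without this assumption some regular cardinals remain, the first being $\kappa=\aleph_2$ when $2^{\aleph_0}>\aleph_2$. For these, Theorem~\ref{thm:regular} applies and the three graphs do not suffice, but we do not know whether some other finite basis exists.

\subsection{Proof sketch and overview}

Section~\ref{sec:examples} compares the graphs above with each other. From~\cite{PRS} we take the idea of first disposing of the case in which fewer than $\kappa$ vertices can serve as the apex of a large tree. In place of the normal partition trees used there, we then work with sets of vertices that are closed under taking small separators. These are introduced in Section~\ref{sec:closed}.

If no small apex set exists, we can leave any small part of the graph along two disjoint paths and reach a region that has no neighbor in that part. In Section~\ref{sec:one} one of these paths extends the tree and the other extends the apex, which proves Theorem~\ref{thm:one} for regular and singular $\kappa$ at once. In Section~\ref{sec:regular} a rank on pairs of vertices yields Theorem~\ref{thm:regular}, and a partition lemma for trees reduces the colorings to two. Finally, Section~\ref{sec:avoid} constructs graphs that avoid a given countable list.

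\section{Trees with few apex vertices}\label{sec:examples}

Throughout, $\kappa$ is uncountable, and a set is \emph{small} if it has size $<\kappa$. We write $H\tm G$ if $G$ contains a subdivision of $H$. The nodes of $\Tk$ are the finite sequences of ordinals below $\kappa$. A node $t$ has height $|t|$, predecessor $t^-$, successors $t\cat\alpha$, and \emph{cone} $\up t=\{s:s\geq t\}$.

For an infinite cardinal $\lambda$, write $u\sim_\lambda v$ if $u$ and $v$ are distinct and joined by $\lambda$ internally disjoint paths. A \emph{$\lambda$--chain} of length $n$ is a sequence $u_0\sim_\lambda u_1\sim_\lambda\dots\sim_\lambda u_n$ of distinct vertices. As in~\cite{PRS}, put $I_\kappa=\{\kappa\}$ and $\theta=\aleph_0$ if $\kappa$ is regular. If $\kappa$ is singular, put $\theta=\cf(\kappa)$, and let $I_\kappa$ be a cofinal subset of $\kappa$ of order type $\theta$ consisting of regular cardinals greater than $\theta$. Fewer than $\lambda$ edges cannot separate the ends of a $\lambda$--chain. So a non-trivial graph is $\kappa$--edge-connected if, for every $\lambda\in I_\kappa$, any two of its vertices are joined by a $\lambda$--chain.

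\begin{example}[The three graphs]
In $\Tk\star1$ every node is $\sim_\kappa$--related to the apex, and in $\TM$ every node is $\sim_\kappa$--related to its successors. In $\Tk\star\omega$ a node of height $n$ is $\sim_\kappa$--related to all apices $m>n$. Hence all three graphs are $\kappa$--edge-connected. If $c$ is constant, then $\Tk\star c$ and $\Tk\star1$ contain copies of each other, and we need not distinguish them.
\end{example}

We fix some notation for a subdivision of $\Tk\star c$ in another graph. Let $\varphi$ send the vertices of $\Tk\star c$ to their branch vertices. For a node $r$ other than the root, let $r^*$ be the last but one vertex on the subdivided edge from $\varphi(r)$ to $\varphi(c(r))$; possibly $r^*=\varphi(r)$. For a node $s$ other than the root, let $W_s$ be the tree formed by the subdivided cone $\up s$ and the paths from $\varphi(r)$ to $r^*$ for $r\geq s$. The trees $W_s$ of the $\kappa$ successors of any node are disjoint, so every small set is avoided by one of them.

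\begin{lemma}\label{lem:apex}
Let $c$ be a coloring.
\begin{enumerate}
\item\label{it:a} $\TM\not\tm\Tk\star c$ and $\Tk\star c\not\tm\TM$.
\item\label{it:b} If $\kappa$ is regular, then $\Tk\star c$ has a $\kappa$--edge-connected subgraph.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:a} The graph $\TM$ has $\kappa$ disjoint cycles, whereas every cycle of $\Tk\star c$ contains an apex. The second assertion is essentially \cite[Example~4.5]{PRS}. Suppose that $\Tk\star c\tm\TM$, and let $Y$ be the down-closure of the branch vertices of the apices. Some $W_s$ avoids $Y$, and so lies in a component $\up u$ of $\TM-Y$. Choose a successor $t$ of $s$ with $u\notin W_t$. Then $W_t$ lies in $\up{u'}$ for a successor $u'$ of $u$. Only the vertex $u'$ of this cone has a neighbor in $Y$, but all the distinct vertices $r^*$ with $r\geq t$ have one, a contradiction.

\ref{it:b} Call a color rare if it occurs in fewer than $\kappa$ of the cones $\up s$ with $|s|=1$. By regularity, fewer than $\kappa$ of these cones contain a rare color. Delete those cones and the rare colors. Every remaining apex is then $\sim_\kappa$--related to the root. Every remaining node has $\kappa$ successors of one color, and so is $\sim_\kappa$--related to an apex.
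\end{proof}

By~\ref{it:a}, the set $A$ in Theorem~\ref{thm:one} must have size $\kappa$ when $G=\TM$. Next we show that an embedding between two colored trees respects their structure above some node.

\begin{lemma}\label{lem:rigid}
Consider a subdivision of $\Tk\star c$ in $\Tk\star d$. There are a node $t$ with $\varphi(t)\in\Tk$, a set $S\subseteq\kappa$ missing at most one ordinal, and an injection $g\colon S\to\kappa$ such that all $\alpha\in S$ and $r\geq t\cat\alpha$ satisfy
\[
r^*\geq\varphi(t)\cat g(\alpha),\qquad |r^*|\geq|r|-|t|,\qquad \varphi(c(r))=d(r^*).
\]
\end{lemma}

\begin{proof}
Let $Y$ consist of the apices of $\Tk\star d$, the root, and the down-closures of those branch vertices $\varphi(c(r))$ that are nodes of $\Tk$. Some $W_s$ avoids this small set, and so lies in a component $\up u$ of $(\Tk\star d)-Y$. Among the nodes of $\up u$, only $u$ is adjacent to a node in $Y\cap\Tk$. Choose a successor $t$ of $s$ with $u\notin W_t$. For $r\geq t$, the neighbor $\varphi(c(r))\in Y$ of $r^*$ must then be the apex $d(r^*)$.

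Now $W_t$ is a subtree of $\Tk$. The subdivided edges from $\varphi(t)$ to the vertices $\varphi(t\cat\alpha)$ begin with distinct edges of $\Tk$. For all but at most one $\alpha$, this first edge leads to a successor $\varphi(t)\cat g(\alpha)$. For such $\alpha$ and $r\geq t\cat\alpha$, the path in $W_t$ from $\varphi(t)$ to $r^*$ begins by ascending, and therefore ascends throughout. Its length is at least $|r|-|t|$.
\end{proof}

\begin{corollary}\label{cor:incomparable}
None of $\Tk\star1$, $\Tk\star\omega$ and $\TM$ contains a subdivision of another.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:apex} deals with $\TM$. The graph $\Tk\star\omega$ has two disjoint cycles, while $\Tk\star1$ does not. Finally, if $\Tk\star c\tm\Tk\star\omega$, then by Lemma~\ref{lem:rigid} the apices $\varphi(c(r))=|r^*|$ are unbounded, so $c$ is not constant.
\end{proof}

\section{Closed sets and greedy embeddings}\label{sec:closed}

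In Sections~\ref{sec:closed}--\ref{sec:regular} we fix a $\kappa$--edge-connected graph $G$. Note that $|G|\geq\kappa$. Let $\lambda$ be uncountable. If $u\sim_\lambda v$ and $|Y|<\lambda$, then some $u$--$v$ path has inner vertices, none of them in $Y$. Hence:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} if $u,v\in Y$, then some component of $G-Y$ is adjacent to both $u$ and $v$;
\item\label{C2} if $u$ lies in a component $C$ of $G-Y$, then $v\in C\cup N(C)$.
\end{enumerate}
The following consequence of \cite[Lemma~2.1]{OC} also plays a part in~\cite{PRS}.

\begin{lemma}\label{lem:chains}
For every $\lambda\in I_\kappa$, any two vertices of $G$ are joined by a $\lambda$--chain.
\end{lemma}

\begin{proof}
Any two vertices $u,v$ are joined by $\lambda$ edge-disjoint paths, which we may take to have equal length. If $u\not\sim_\lambda v$, then fewer than $\lambda$ vertices meet the interiors of all these paths. One such vertex lies on $\lambda$ of the paths in the same position, and we apply induction on the length to the two halves.
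\end{proof}

Call $Y\subseteq V(G)$ \emph{$\lambda$--closed} if $|Y|<\lambda$ and, for every component $C$ of $G-Y$, any two distinct vertices of $N(C)$ are $\sim_\lambda$--related. Closure arguments like the next one are familiar from Halin's work on simplicial decompositions~\cite{Halin78}.

\begin{lemma}\label{lem:closure}
Let $\lambda\in I_\kappa$, and let $F$ assign a set of fewer than $\lambda$ vertices to each pair of not necessarily distinct vertices. Every set of fewer than $\lambda$ vertices extends to a $\lambda$--closed set $Y$ such that $F(u,v)\subseteq Y$ for all $u,v\in Y$.
\end{lemma}

\begin{proof}
For distinct $u\not\sim_\lambda v$, let $F'(u,v)$ be the set of inner vertices of a maximal family of internally disjoint $u$--$v$ paths. Close the given set under $F$ and $F'$ in $\omega$ steps. The result $Y$ has size $<\lambda$, as $\lambda$ is regular and uncountable. If $u\not\sim_\lambda v$ were distinct neighbors of a component of $G-Y$, a path through this component would extend the maximal family.
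\end{proof}

All our trees are built along a fixed enumeration of $\Tk$ of order type $\kappa$ in which each node comes after its predecessor. Each step uses at most $\theta$ vertices, so the set of vertices used before any given step is small.

Say that $G$ is \emph{apex-free} if $\Tk\star c\not\tm G$ for every coloring $c$. A vertex $w$ is \emph{tied} to a small set $X\not\ni w$ if, for every small $Y$, some $w$--$X$ path has inner vertices, none of them in $Y$. This holds, for instance, if $w\sim_\kappa x$ for some $x\in X$.

\begin{lemma}\label{lem:greedy}
Let $X$ be small, and let $U\subseteq V(G)\smallsetminus X$ be a non-empty set of vertices tied to $X$. Suppose that, for every $u\in U$ and every small $Y\supseteq X\cup\{u\}$, some path from $u$ to $U\smallsetminus Y$ meets $Y$ only in $u$. Then $G$ is not apex-free.
\end{lemma}

\begin{proof}
We choose branch vertices $v_t\in U$, the first one arbitrarily. At a later node $t$, let $Y$ consist of $X$ and all vertices used so far. Choose a path from $v_{t^-}$ to some $v_t\in U\smallsetminus Y$ that meets $Y$ only in $v_{t^-}$. Then choose a $v_t$--$X$ path whose interior avoids $Y$ and the path just chosen, and let $c(t)$ be its end in $X$. These paths form a subdivision of $\Tk\star c$.
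\end{proof}

\section{Contracting a single set}\label{sec:one}

Let $v\neq z$ be vertices and let $Y$ be a small set. A \emph{$(v,z)$--outlet avoiding $Y$} consists of a connected set $D$ with a small neighborhood $Z=N(D)$, a $v$--$Z$ path $P$ and a $z$--$Z$ path $Q$, such that
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $D\cup Z$ is disjoint from $Y\cup\{v,z\}$;
\item\label{O2} $P$ and $Q$ are disjoint, and $P-v$ and $Q-z$ avoid $Y$;
\item\label{O3} for some uncountable $\mu>|Y|$, any two distinct vertices of $Z$ are $\sim_\mu$--related.
\end{enumerate}
Here $D$ is a component of $G-Z$, and $P$ and $Q$ avoid $D$. An outlet avoiding $Y$ is also an outlet avoiding any subset of $Y$. In the next three lemmas we assume that $G$ is apex-free.

\begin{lemma}\label{lem:outlet}
Let $Y$ be small, let $C$ be a component of $G-Y$ with $|N(C)|\geq2$, and let $v\in N(C)$. Then there is a $(v,z)$--outlet avoiding $Y$ for some $z\in N(C)\smallsetminus\{v\}$.
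\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of paths from $v$ to $N(C)\smallsetminus\{v\}$ whose interior is a non-empty subset of $C$. Let $U\neq\emptyset$ be the set of their inner vertices.

\begin{claim}
Some vertex of $U$ is not tied to $Y$.
\end{claim}

Suppose otherwise. Let $u$ be an inner vertex of $R\in\mathcal R$, and let $Y'$ be small. There is a $u$--$Y$ path $R'$ whose interior is non-empty and avoids $Y'\cup V(R)$. If $R'$ does not end in $v$, then $vRu\cup R'\in\mathcal R$. If it does, then $R'$ and the other half of $R$ form a path in $\mathcal R$. In both cases the neighbor of $u$ on $R'$ lies in $U\smallsetminus Y'$. By Lemma~\ref{lem:greedy}, $G$ is not apex-free. This contradiction proves the claim.

\smallskip
Let $R\in\mathcal R$ be a $v$--$z_0$ path with an inner vertex $w$ that is not tied to $Y$. Then we can choose $\lambda\in I_\kappa$ with $\lambda>|Y|$ such that $w\not\sim_\lambda y$ for all $y\in Y$. Take a $\lambda$--chain from $w$ to $Y$, and let $b$ be its second vertex. Then $b\notin Y$, so $b\in C$ by~\ref{C2}. The rest of the chain shows that $G-w$ contains a $b$--$Y$ path $R'$.

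Extend $Y\cup\{w,b\}$ to a $\lambda$--closed set. By~\ref{C1}, its complement has a component $D$ adjacent to both $w$ and $b$. Any two distinct vertices of $Z=N(D)$ are $\sim_\lambda$--related. This gives~\ref{O3}, and since $w\in Z$ it also gives $Z\cap Y=\emptyset$.

Let $x$ be the first vertex of $R'$, starting from $b$, that lies in $V(R)\cup Y$. Note that $x\neq w$. If $x\in vRw$, consider the paths $vRxR'b$ and $z_0Rw$. If $x\in wRz_0$, consider $vRw$ and $z_0RxR'b$. Otherwise consider $vRw$ and $xR'b$. In each case we have two disjoint paths that start in $v$ and in some $z\in N(C)\smallsetminus\{v\}$, continue inside $C$, and end in $\{w,b\}\subseteq Z$. Stopping them at their first vertices in $Z$ yields $P$ and $Q$.
\end{proof}

The vertex $z$ just found depends on $Y$. For sets $Y$ of bounded size this dependence can be removed.

\begin{lemma}\label{lem:partner}
Let $\lambda\in I_\kappa$ and $v\sim_\lambda b$. There is a vertex $z\sim_\lambda v$, with $z=b$ or $z\sim_\lambda b$, such that for every set $Y$ of size $<\lambda$ there is a $(v,z)$--outlet avoiding $Y$.
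\end{lemma}

\begin{proof}
Call $z$ a candidate if $z\sim_\lambda v$, and $z=b$ or $z\sim_\lambda b$. Suppose that for every candidate $z$ some set $Y_z$ of size $<\lambda$ is avoided by no $(v,z)$--outlet. By Lemma~\ref{lem:closure} there is a $\lambda$--closed set $Y\supseteq\{v,b\}$ that includes $Y_z$ for all candidates $z\in Y$. Let $C$ be a component of $G-Y$ adjacent to $v$ and $b$. Lemma~\ref{lem:outlet} provides a $(v,z)$--outlet avoiding $Y$ with $z\in N(C)\smallsetminus\{v\}$. As $Y$ is $\lambda$--closed, $z$ is a candidate. So this outlet avoids $Y_z$, a contradiction.
\end{proof}

A \emph{seed} is a pair $(v,B)$ consisting of a connected set $B$ of size at most $\theta$ and a vertex $v\in N(B)\smallsetminus B$, such that for every small $Y$ there is a $(v,z)$--outlet avoiding $Y$ with $z\in B$. The vertex $v$ will become a branch vertex of the tree, and $B$ will become part of the apex.

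\begin{lemma}\label{lem:seed}
Let $Y$ be small, let $v,z\in Y$, and suppose that there is a $(v,z)$--outlet avoiding $Y$. Then there are a seed $(v',B')$ and a non-trivial $v$--$v'$ path $P'$ disjoint from $B'$ such that $V(P')\cap Y=\{v\}$ and $B'\cap Y=\{z\}$.
\end{lemma}

\begin{proof}
Let $D,Z,P,Q$ form the outlet, and let $p$ and $q$ be the ends of $P$ and $Q$ in $Z$. Put $\Lambda=\{\lambda\in I_\kappa:\lambda>|Y\cup Z|\}$. We shall let $P'$ be either $P$ or an extension of $P$ by one edge into $D$. In both cases we write
\[
X=(Y\smallsetminus\{z\})\cup V(P')
\]
and let $K$ be the component of $G-X$ containing $z$. Then $Q\subseteq K$. Our aim is to find, for all sufficiently large $\lambda\in\Lambda$, a vertex $z_\lambda\in K$ that satisfies the conclusion of Lemma~\ref{lem:partner} for the last vertex $v'$ of $P'$.

\smallskip
\emph{Case 1: for every $\lambda\in\Lambda$ there is $b_\lambda\in D$ with $p\sim_\lambda b_\lambda$.}
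Put $v'=p$ and $P'=P$, and obtain $z_\lambda$ by applying Lemma~\ref{lem:partner} to $p$ and $b_\lambda$. By~\ref{C2}, $z_\lambda$ lies in $(D\cup Z)\smallsetminus\{p\}$. This set is connected, avoids $X$ and contains $q$. Hence $z_\lambda\in K$.

\smallskip
\emph{Case 2: for some $\lambda_0\in\Lambda$, no vertex of $D$ is $\sim_{\lambda_0}$--related to $p$.}
Let $v'$ be a neighbor of $p$ in $D$, and extend $P$ by the edge $pv'$ to obtain $P'$. Given $\lambda\geq\lambda_0$ in $\Lambda$, take a $\lambda$--chain $v'=u_0,\dots,u_n$ that meets $Z$ exactly in $u_n$. By~\ref{C2} we have $u_0,\dots,u_{n-1}\in D$, and so $u_n\neq p$. Obtain $z_\lambda$ by applying Lemma~\ref{lem:partner} to $v'$ and $u_1$. Since $z_\lambda\sim_\lambda v'$, we have $z_\lambda\in(D\cup Z)\smallsetminus\{p,v'\}$. Thus no term of the sequence
\[
z_\lambda,\ u_1,\ \dots,\ u_n,\ q
\]
lies in $X$. Consecutive terms are equal or are joined by more than $|X|$ internally disjoint paths; for the last two terms this is~\ref{O3}. Hence $z_\lambda\in K$.

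\smallskip
In both cases $v'\sim_\lambda z_\lambda$, so $v'$ has a neighbor in $K$ by~\ref{C2}. Let $B'\subseteq K$ be a connected set of size at most $\theta$ that contains $z$, such a neighbor, and all the $z_\lambda$. Every small set has size less than one of the cardinals $\lambda$ considered, so $(v',B')$ is a seed. The remaining assertions follow from $B'\cap X=\emptyset$, \ref{O1} and~\ref{O2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose first that $G$ contains a subdivision of some $\Tk\star c$. Extend the set of branch vertices of its apices to a small connected set $X$, and choose $s$ so that $W_s$ avoids $X$. Let $T$ be the subdivided cone $\up s$, and let $A=X\cup V(W_s-T)$. These are as required.

Now let $G$ be apex-free. By Lemmas~\ref{lem:chains}, \ref{lem:partner} and~\ref{lem:seed} there is a seed, which we assign to the root of $\Tk$. We assign seeds $(v_t,B_t)$ and paths $P_t$ to the other nodes recursively. At a node $t$, let $Y$ be the set of all vertices in the seeds and paths chosen so far. There is a $(v_{t^-},z)$--outlet avoiding $Y$ with $z\in B_{t^-}$. Lemma~\ref{lem:seed} turns it into a seed $(v_t,B_t)$ and a $v_{t^-}$--$v_t$ path $P_t$ disjoint from $B_t$, with $V(P_t)\cap Y=\{v_{t^-}\}$ and $B_t\cap Y=\{z\}$.

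The paths $P_t$ form a subdivision $T$ of $\Tk$ with branch vertices $v_t$. The set $A=\bigcup_tB_t$ avoids $T$ and contains a neighbor of every $v_t$. It is connected, because each $B_t$ is connected and meets $B_{t^-}$.
\end{proof}

\section{Subdivisions for regular cardinals}\label{sec:regular}

In this section $\kappa$ is regular, and we write $\sim$ for $\sim_\kappa$. If $G$ is apex-free, we can follow the vertices related to a small set until they run out.

\begin{lemma}\label{lem:last}
Let $G$ be apex-free, let $X\neq\emptyset$ be small, and let $C$ be a component of $G-X$. There are $v\in X$ and $w\in C$ with $v\sim w$, and a small set $Y\supseteq X\cup\{w\}$, such that no component of $G-Y$ adjacent to $w$ contains a vertex $\sim$--related to a vertex of $X$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices in $C$ that are $\sim$--related to a vertex of $X$. They are tied to $X$, and $U\neq\emptyset$ by Lemma~\ref{lem:chains} and~\ref{C2}. For $u\in U$ and $Y\supseteq X\cup\{u\}$, every component of $G-Y$ adjacent to $u$ lies in $C$. So if the assertion fails, then for all such $u$ and small $Y$ one of these components meets $U$. Then $G$ is not apex-free, by Lemma~\ref{lem:greedy}.
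\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Assume that $G$ is apex-free. Let $S_0$ be the set of ordered pairs $(u,v)$ with $u\sim v$. Let $S_{\alpha+1}$ consist of those $(u,v)\in S_\alpha$ with the following property: for every small $Y\supseteq\{u,v\}$, some component of $G-Y$ adjacent to $u$ contains a vertex $w$ with $(v,w)\in S_\alpha$. Take intersections at limits. This decreasing sequence eventually has a constant value $S_\infty$.

\begin{claim}
$S_\infty\neq\emptyset$.
\end{claim}

Suppose otherwise. For $(u,v)\in S_0$, let $\varrho(u,v)$ be the ordinal $\alpha$ with $(u,v)\in S_\alpha\smallsetminus S_{\alpha+1}$. There is a small set $F(u,v)\supseteq\{u,v\}$ such that
\begin{equation}\label{eq:rank}
\varrho(v,w)<\varrho(u,v)\quad\text{for all $w\sim v$ in components of $G-F(u,v)$ adjacent to $u$.}
\end{equation}
We construct $\kappa$--closed sets $X_0\subseteq X_1\subseteq\cdots$, all closed under $F$, and components $C_n$ of $G-X_n$. Choose $X_0\neq\emptyset$ and $C_0$ arbitrarily. Given $X_n$ and $C_n$, obtain $v_n\in X_n$, $w_n\in C_n$ and $Y_n$ from Lemma~\ref{lem:last}. Extend $Y_n$ to $X_{n+1}$ by Lemma~\ref{lem:closure}, and let $C_{n+1}$ be a component of $G-X_{n+1}$ adjacent to both $v_n$ and $w_n$. Then $C_{n+1}\subseteq C_n$, and by the choice of $Y_n$ no vertex of $C_{n+1}$ is $\sim$--related to a vertex of $X_n$.

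Since $v_{n+1}\sim w_{n+1}\in C_{n+1}$, we have $v_{n+1}\notin X_n$, and $v_{n+1}\in N(C_{n+1})$ by~\ref{C2}. It follows that $v_{n+1}\in C_n$. Moreover $v_n\sim v_{n+1}$, because these are distinct vertices of $N(C_{n+1})$ and $X_{n+1}$ is $\kappa$--closed.

Now $v_{n+2}$ lies in $C_{n+1}$, which is connected, is adjacent to $v_n$, and avoids $F(v_n,v_{n+1})\subseteq X_{n+1}$. By~\eqref{eq:rank} we have $\varrho(v_{n+1},v_{n+2})<\varrho(v_n,v_{n+1})$ for every $n$. This is impossible, and the claim follows.

\smallskip
To embed $\TM$, give the root of $\Tk$ an auxiliary predecessor, and let a pair from $S_\infty$ supply the branch vertices of this predecessor and the root. We choose the other branch vertices $v_t$ so that $(v_{t^-},v_t)\in S_\infty$. At a node $t$, let $Y$ be the set of vertices used so far. As $(v_{t^{--}},v_{t^-})\in S_\infty$, some component of $G-Y$ adjacent to $v_{t^{--}}$ contains a vertex $v_t$ with $(v_{t^-},v_t)\in S_\infty$. Join $v_t$ to $v_{t^{--}}$ through this component. Since $v_{t^-}\sim v_t$, we can then join $v_t$ to $v_{t^-}$ by a path whose interior avoids everything used so far. In the end, discarding the auxiliary branch vertex and its paths leaves a subdivision of $\TM$.
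\end{proof}

It remains to simplify the colorings. A \emph{full subtree} of $\Tk$ is a non-empty down-closed set in which every node has $\kappa$ successors. It is isomorphic to $\Tk$. The following partition argument is standard in the theory of Namba forcing~\cite{Namba}; see Rubin and Shelah~\cite{RS} for a general treatment.

\begin{lemma}\label{lem:namba}
Let $\mathcal S$ be a small family of down-closed subsets of $\Tk$ such that every branch of $\Tk$ lies in a member of $\mathcal S$. Then some member of $\mathcal S$ contains a full subtree.
\end{lemma}

\begin{proof}
For $S\in\mathcal S$ put $S^0=S$. Let $S^{\alpha+1}$ consist of the nodes in $S^\alpha$ that have $\kappa$ successors in $S^\alpha$, and take intersections at limits. If the root is never deleted from $S$, then $S$ contains a full subtree. So suppose that the root is eventually deleted from every non-empty $S\in\mathcal S$.

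If $t\in S^\alpha\smallsetminus S^{\alpha+1}$, call the fewer than $\kappa$ successors of $t$ in $S^\alpha$ exceptional for $S$. By regularity, every node has a successor that is exceptional for no $S$. Hence there is a branch without exceptional nodes. It lies in some $S$, and its nodes are deleted from $S$ at strictly decreasing stages, a contradiction.
\end{proof}

\begin{corollary}\label{cor:three}
If $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$, then $\Tk\star1$, $\Tk\star\omega$ and $\TM$ form a basis, and no basis has fewer than three elements.
\end{corollary}

\begin{proof}
Let $c$ be a coloring. For each sequence $f$ of colors, consider the set of nodes $t$ with $c(t\rest n)=f(n)$ for $1\leq n\leq|t|$. There are fewer than $\kappa$ such sets. By Lemma~\ref{lem:namba}, there is an $f$ such that $c(t)=f(|t|)$ on a full subtree. Choose $0=n_0<n_1<\cdots$ so that $f(n_1),f(n_2),\dots$ are all equal or all distinct. In the full subtree we find a subdivision of $\Tk$ whose $i$th level of branch vertices has height $n_i$: extend each successor of a branch vertex of height $n_i$ to one node of height $n_{i+1}$. Thus $\Tk\star c$ contains a subdivision of $\Tk\star1$ or of $\Tk\star\omega$. By Theorem~\ref{thm:regular}, the three graphs form a basis.

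In a basis with at most two elements, one element $H$ would be a topological minor of two of the three graphs. But $H$ itself contains a subdivision of one of the three, contrary to Corollary~\ref{cor:incomparable}.
\end{proof}

\section{Constructing graphs that avoid a given list}\label{sec:avoid}

We write $\mathfrak d$ for the least size of a family $\mathcal D\subseteq\omega^\omega$ such that every function in $\omega^\omega$ is bounded by a member of $\mathcal D$. It makes no difference whether the bound is required everywhere or only eventually, and $\mathfrak d$ is uncountable.

\subsection{Singular cardinals}

Let $\kappa$ be singular. If $\cf(\kappa)=\omega$, write $I_\kappa=\{\lambda_0<\lambda_1<\cdots\}$. The following graphs are weighted versions of the generalised halved Farey graphs of Knappe and Kurkofka~\cite[Section~3]{KK}, who also diagonalize by letting path lengths grow.

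\begin{example}[Weighted Farey graphs]\label{ex:farey}
Let $\ell\colon\omega\to\omega\smallsetminus\{0,1\}$ be non-decreasing. We define graphs $F_0\subseteq F_1\subseteq\cdots$ whose edges have weights in $I_\kappa$. The vertices and edges that first appear in $F_n$ have \emph{generation} $n$.

Let $F_0$ be a single edge of weight $\min I_\kappa$. To obtain $F_{n+1}$, add for every edge $uv$ of generation $n$ and weight $\lambda$ a family of $\lambda$ new internally disjoint $u$--$v$ paths of length $\ell(n+1)$, the \emph{ears} of $uv$. All edges of one ear receive the same weight. If $\cf(\kappa)=\omega$, this weight is $\lambda_{n+1}$. Otherwise we let every element of $I_\kappa$ be the weight of some ear of $uv$, which is possible since $\lambda>|I_\kappa|$. Put $F(\ell)=\bigcup_nF_n$.
\end{example}

The generation of an edge is the larger of the generations of its ends, and a vertex of generation $n$ has at most two neighbors in $F_n$.

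\begin{lemma}\label{lem:farey}
The graph $F(\ell)$ is $\kappa$--edge-connected and has the following properties.
\begin{enumerate}
\item\label{it:weight} For $\lambda\in I_\kappa$, we have $u\sim_\lambda v$ if and only if $uv$ is an edge of weight at least $\lambda$.
\item\label{it:long} A path with both ends in $F_n$ that contains an edge of generation $m>n$ has length at least $\ell(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ears of an edge prove one implication in~\ref{it:weight}. For every $\lambda\in I_\kappa$, the ends of each edge are joined by a path whose edges have weight at least $\lambda$. So $F(\ell)$ is $\kappa$--edge-connected.

For the other implication, let $v$ have generation $n$ and let $u\in F_n$. Everything that is added later along an edge attaches to the rest of the graph only at the ends of that edge. Hence, if $uv$ is not an edge, the neighbors of $v$ in $F_n$ separate $v$ from $u$. If $uv$ is an edge, we separate $v$ from $u$ by deleting this edge, the other neighbor of $v$ in $F_n$ (if any), and one inner vertex of each ear of $uv$.

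For~\ref{it:long}, we may assume that $m$ is the largest generation of an edge on the path. The inner vertices of the ears of generation $m$ have degree two in $F_m$ and are not ends of the path. So the path contains such an ear entirely.
\end{proof}

\begin{lemma}\label{lem:singular}
For every $\kappa$--edge-connected graph $G$ there is $f_G\in\omega^\omega$ such that $G\tm F(\ell)$ implies $\ell(n)\leq f_G(n)$ for all large $n$. Consequently, every basis for a singular cardinal has at least $\mathfrak d$ elements.
\end{lemma}

\begin{proof}
Let $\delta_\lambda(u,v)$ be the least length of a $\lambda$--chain from $u$ to $v$ in $G$; it exists by Lemma~\ref{lem:chains}. We shall define $f_G$ from $G$ alone. To verify its property, we consider a subdivision of $G$ in $F(\ell)$ with branch vertices $\varphi(v)$, and write $\gamma(v)$ for the generation of $\varphi(v)$. By Lemma~\ref{lem:farey}\ref{it:weight}, $\varphi$ maps every $\lambda$--chain to a path of the same length whose edges have weight at least $\lambda$.

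If $\cf(\kappa)=\omega$, fix distinct $u,v\in G$ and put $f_G(n)=\delta_{\lambda_n}(u,v)$. Edges of weight at least $\lambda_n$ have generation at least $n$. So Lemma~\ref{lem:farey}\ref{it:long} gives $f_G(n)\geq\ell(n)$ whenever $n>\max\{\gamma(u),\gamma(v)\}$.

Now let $\cf(\kappa)>\omega$. Then $\delta_\lambda(u,v)$ is non-decreasing in $\lambda\in I_\kappa$, and hence has an eventual value $\delta(u,v)$. For each $v\in G$ and $\lambda\in I_\kappa$ fix a vertex $v^\lambda\sim_\lambda v$. Put $f_0(v)=\min_{u\neq v}\delta(u,v)$, and let $f_{n+1}(v)$ be the least number that equals $f_n(v^\lambda)$ for cofinally many $\lambda$. We claim that
\[
f_n(v)\geq\ell(\gamma(v)+n)\qquad\text{for all $v$ and $n$.}
\]
At most two edges at $\varphi(v)$ have generation $\leq\gamma(v)$. So, for large $\lambda$, all edges at $\varphi(v)$ of weight at least $\lambda$ have generation greater than $\gamma(v)$. If $u\neq v$ and $\lambda$ is large, the image of a $\lambda$--chain from $u$ to $v$ therefore contains an edge of generation greater than both $\gamma(u)$ and $\gamma(v)$. By Lemma~\ref{lem:farey}\ref{it:long}, this proves the claim for $n=0$. The same observation gives $\gamma(v^\lambda)>\gamma(v)$ for large $\lambda$, which is the induction step. Thus we may put $f_G(n)=f_n(v)$ for any fixed $v$.

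Given fewer than $\mathfrak d$ graphs $G$, we can choose $\ell$ so that it is not eventually bounded by any of the $f_G$. Then $F(\ell)$ contains a subdivision of none of them.
\end{proof}

\subsection{Regular cardinals}

Now let $\kappa$ be regular. A family $x=(x_\beta)_{\beta<\kappa}$ of sequences $x_\beta\in\Omega^\omega$ over a small alphabet $\Omega$ induces the coloring
\[
d_x(\beta_0,\dots,\beta_{n-1})=(x_{\beta_0}\rest n,\dots,x_{\beta_{n-1}}\rest n),
\]
which uses at most $|\Omega|+\aleph_0$ colors. For any coloring $c$, any node $t$ and $\alpha<\kappa$, define a sequence $c_{t,\alpha}$ by letting $c_{t,\alpha}(k)$ be the color of the node $t\cat\alpha$ followed by $k$ zeros.

\begin{lemma}\label{lem:read}
If $\Tk\star c\tm\Tk\star d_x$, then there are a node $t$, a set $S\subseteq\kappa$ missing at most one ordinal, and an injection $g\colon S\to\kappa$ such that
\[
c_{t,\alpha}(k)=c_{t,\alpha'}(k)\ \Longrightarrow\ x_{g(\alpha)}(k)=x_{g(\alpha')}(k)\qquad(\alpha,\alpha'\in S,\ k<\omega).
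\]
Moreover, the sequences $c_{t,\alpha}$ with $\alpha\in S$ together take at most $|\Omega|+\aleph_0$ values.
\end{lemma}

\begin{proof}
Take $t$, $S$ and $g$ from Lemma~\ref{lem:rigid}. If $r$ is the node defining $c_{t,\alpha}(k)$, then $\varphi(c_{t,\alpha}(k))=d_x(r^*)$ and $|r^*|>k$. The entry of $d_x(r^*)$ in position $|\varphi(t)|$ is $x_{g(\alpha)}\rest|r^*|$, and so determines $x_{g(\alpha)}(k)$. The last assertion holds because $\varphi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Corollary~\ref{cor:three} and Lemma~\ref{lem:singular}, it remains to show that the three graphs do not form a basis if $\kappa$ is regular and $\lambda<\kappa\leq\lambda^{\aleph_0}$. Choose distinct $x_\beta\in\lambda^\omega$ for $\beta<\kappa$. By Lemma~\ref{lem:apex}, the graph $\Tk\star d_x$ has a $\kappa$--edge-connected subgraph and contains no subdivision of $\TM$. If $c(t)$ depends only on $|t|$, then $c_{t,\alpha}$ does not depend on $\alpha$. So $\Tk\star c\tm\Tk\star d_x$ would make all the $x_{g(\alpha)}$ in Lemma~\ref{lem:read} equal, which they are not. This excludes $\Tk\star1$ and $\Tk\star\omega$.
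\end{proof}

To defeat an arbitrary countable list we choose $x$ more carefully. For $\aleph_1$ we use the idea behind Sierpi\'nski's covering of $\omega_1\times\omega_1$ by countably many functions and their inverses; compare the continuous and Lipschitz versions of Kubi\'s and Vejnar~\cite{KV}. For successors of singular cardinals we use the existence of scales.

\begin{theorem}[Shelah {\cite[Chapter~II]{Shelah}}]\label{thm:scale}
Let $\lambda$ be singular of countable cofinality. There are uncountable regular cardinals $\mu_0<\mu_1<\cdots$ with supremum $\lambda$, and functions $f_\beta\in\prod_n\mu_n$ for $\beta<\lambda^+$, with the following property: for every $b\in\prod_n\mu_n$ and all sufficiently large $\beta$, we have $f_\beta(n)>b(n)$ for all but finitely many $n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
By Lemma~\ref{lem:singular} we may assume that $\kappa$ is regular. Suppose that $\mathcal B$ is a countable basis. By Lemma~\ref{lem:apex}, every graph $\Tk\star d$ contains a subdivision of a member of $\mathcal B$, and this member contains no subdivision of $\TM$. Applying Theorem~\ref{thm:regular} to these members, we obtain colorings $c^0,c^1,\dots$ such that every $\Tk\star d$ contains a subdivision of some $\Tk\star c^i$. We take the colors to be ordinals below $\kappa$, and below $\lambda$ if $\kappa=\lambda^+$. For $\beta<\kappa$ put
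\[
\mathcal Y_\beta=\{c^i_{t,\alpha}:i<\omega,\ \alpha\leq\beta,\ t\in(\beta+1)^{<\omega}\},
\]
so that $|\mathcal Y_\beta|\leq|\beta|+\aleph_0$.

Let $x$ be any family over a small alphabet $\Omega$. Apply Lemma~\ref{lem:read} to a suitable $c^i$. As $g$ is injective, Fodor's lemma gives $g(\alpha)\geq\alpha$ for $\kappa$ many $\alpha\in S$, and we may assume that these $\alpha$ exceed all entries of $t$. Let $E$ be the set of their images, and put $y_{g(\alpha)}=c^i_{t,\alpha}$. Then $|E|=\kappa$, we have $y_\beta\in\mathcal Y_\beta$ for all $\beta\in E$, and
\begin{equation}\label{eq:star}
y_\beta(k)=y_{\beta'}(k)\ \Longrightarrow\ x_\beta(k)=x_{\beta'}(k)\qquad(\beta,\beta'\in E,\ k<\omega).
\end{equation}
Moreover, the $y_\beta$ together take at most $|\Omega|+\aleph_0$ values. In each of the following cases we construct an $x$ for which this is impossible.

\smallskip
\emph{Case 1: $\kappa=\aleph_1$.}
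Write $\mathcal Y_\beta=\{y_{\beta,j}:j<\omega\}$, choose distinct $e_\beta\in2^\omega$, and put
\[
x_\beta(k)=\bigl(e_\beta(k),\,y_{\beta,0}(k+1),\,\dots,\,y_{\beta,k}(k+1)\bigr).
\]
The alphabet is countable. Since $E$ is uncountable, there are distinct $\beta,\beta'\in E$ and some $j$ such that $y_\beta=y_{\beta,j}$ and $y_{\beta'}=y_{\beta',j}$, and these two sequences agree at $0,\dots,j$. If they agree at some $k\geq j$, then $x_\beta(k)=x_{\beta'}(k)$ by~\eqref{eq:star}, and so they agree at $k+1$. Hence $y_\beta=y_{\beta'}$. Now~\eqref{eq:star} gives $x_\beta=x_{\beta'}$, although $e_\beta\neq e_{\beta'}$.

\smallskip
\emph{Case 2: $\kappa=\lambda^+$, where $\lambda$ is singular of countable cofinality.}
Take $\mu_n$ and $f_\beta$ from Theorem~\ref{thm:scale}. For $y\in\lambda^\omega$, let $\hat y(k)$ be the least $n$ with $y(k)<\mu_n$. We first find strictly increasing functions $h_\beta\in\omega^\omega$ such that
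\begin{equation}\label{eq:h}
\text{for every $y\in\mathcal Y_\beta$ there are infinitely many $k$ with $h_\beta(k)>\hat y(k)$.}
\end{equation}
If $\mathfrak d>\lambda$, they exist because $|\mathcal Y_\beta|\leq\lambda$.

If $\mathfrak d\leq\lambda$, we modify the colorings $c^i$ before forming the sets $\mathcal Y_\beta$. Let $\mathcal D\subseteq\omega^\omega$ be an everywhere dominating family of size at most $\lambda$. Apply Lemma~\ref{lem:namba} to the sets
\[
\{t: c^i(t\rest n)<\mu_{p(n)}\text{ for }1\leq n\leq|t|\}\qquad(p\in\mathcal D),
\]
and replace $c^i$ by its restriction to the resulting full subtree. This replaces $\Tk\star c^i$ by a subgraph, and ensures that $c^i(t)<\mu_{p^i(|t|)}$ for one function $p^i$ and all nodes $t$ other than the root. Every $\hat y$ in~\eqref{eq:h} is now bounded by one of the countably many functions $k\mapsto p^i(m+k+1)$. A single strictly increasing function eventually exceeds them all, and can serve as every $h_\beta$.

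Put $x_\beta(k)=\bigl(h_\beta(k),f_\beta(h_\beta(k))\bigr)\in\omega\times\lambda$. For $n\geq1$, let $V_n$ be the set of values $f_\beta(n)$, taken over those $\beta\in E$ for which some $k$ satisfies $h_\beta(k)=n$ and $y_\beta(k)<\mu_{n-1}$. By~\eqref{eq:star}, such a value is determined by the pair $(k,y_\beta(k))$. So $|V_n|\leq\mu_{n-1}$, and $b(n)=\sup V_n<\mu_n$; put $b(0)=0$. By~\eqref{eq:h}, every $\beta\in E$ satisfies $f_\beta(n)\in V_n$, and hence $f_\beta(n)\leq b(n)$, for infinitely many $n$. As $E$ is unbounded in $\kappa$, this contradicts Theorem~\ref{thm:scale}.

\smallskip
\emph{Case 3: $\kappa=2^{\aleph_0}$.}
List all functions from countable subsets of $\omega\times\kappa$ to $\{0,1\}$ as $(H_\xi)_{\xi<\kappa}$. Choose $x_\beta\in2^\omega$ different from the fewer than $\kappa$ sequences $k\mapsto H_\xi(k,y(k))$ with $\xi\leq\beta$ and $y\in\mathcal Y_\beta$. The sequences $y_\beta$ with $\beta\in E$ take only countably many values. So, by~\eqref{eq:star}, the rule $(k,y_\beta(k))\mapsto x_\beta(k)$ defines one of the functions $H_\xi$. This contradicts the choice of $x_\beta$ for any $\beta\geq\xi$ in $E$.
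\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gch}]
By Theorems~\ref{thm:three} and~\ref{thm:none}, we may assume that $\kappa$ is regular and that $\lambda^{\aleph_0}\geq\kappa$ for some least infinite $\lambda<\kappa$. This $\lambda$ has countable cofinality, since otherwise $\lambda^{\aleph_0}=\sum_{\alpha<\lambda}|\alpha|^{\aleph_0}<\kappa$. By assumption, either $\kappa=\lambda^+$, or $\lambda=\aleph_0$ and $\kappa=\aleph_2=2^{\aleph_0}$. In both cases Theorem~\ref{thm:none} applies.
\end{proof}

\end{document}
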